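\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defis}[thm]{Definitions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\kk{{\Bbbk}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\sltwo{{\mathfrak{sl}_2}}
\def\vt{\vartheta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cas}{cas}

\begin{document}
\title[Exotic realizations of $\sltwo$]
{Exotic realizations of $\sltwo$\\ in the first Weyl algebra}
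\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebra $\sltwo$ has classical realizations in the first
Weyl algebra, by first order operators and by quadratic elements.
We show that these do not account for all realizations, even if one
allows arbitrary endomorphisms of the Weyl algebra and arbitrary
automorphisms of the primitive quotients of $U(\sltwo)$.
For each value of the Casimir element and each $m\ge2$ we construct
realizations that generate a skew subfield of index $m$ and depend on
$m-1$ moduli. The same holds in the Poisson algebra of the affine plane.
There we also classify the birational realizations with nonzero Casimir
element, and we construct realizations whose moment map is \'etale and
omits exactly one point of the affine quadric.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Throughout, the base field $\kk$ is algebraically closed of
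characteristic zero. We let
\[W=\kk\langle x,y\rangle/(yx-xy-1),\qquad \{u,v\}=uv-vu,\]
be the first Weyl algebra, and
\[P=\kk[x,y],\qquad \{u,v\}=u_yv_x-u_xv_y,\]
be the Poisson algebra of the affine plane. The letter $\cA$ denotes
either of them, and $\cD$ denotes its (skew) field of fractions.
Endomorphisms of $\cA$ are assumed to preserve both the product and the
bracket.

Recall that a \emph{realization} of $\sltwo$ in $\cA$ is a nonzero
triple $\tau=(e,h,f)$ in $\cA$ with
\begin{equation}\label{eq:sl2}
\{h,e\}=2e,\qquad \{h,f\}=-2f,\qquad \{e,f\}=h.
\end{equation}
Its \emph{Casimir element} is $\cas(\tau)=h^2+2ef+2fe$.
The \emph{classical} realizations are the first order ones
\begin{equation}\label{eq:first}
(-y,\ -2xy-\lambda,\ x^2y+\lambda x),\qquad\lambda\in\kk,
\end{equation}
and the quadratic one
\begin{equation}\label{eq:quad}
\tfrac12\,(y^2,\ -xy-yx,\ -x^2).
\end{equation}

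The problem of describing the realizations of $\sltwo$ in $W$ goes back
to Joseph \cite{Jos74}. Rausch de Traubenberg, Slupinski and Tanas\u a
\cite{RST06} found all isomorphism types of finite dimensional Lie
subalgebras of $W$, and characterized the orbits of the classical
realizations under $\Aut(W)\times\Aut(\sltwo)$. See \cite{Hei26} for a
recent study of finite dimensional Lie subalgebras of $U(\sltwo)$.
On the commutative side, $P/\kk$ is the Lie algebra of divergence free
vector fields on $\AA^2$. So the problem for $P$ concerns the
$\sltwo$-subalgebras of $\Lie(\Aut(\AA^2))$, cf.\ \cite{Reg13}.

There are two evident ways to get new realizations from a classical one.
First, the associative algebra generated by $\tau$ has a large
automorphism group, see \cite{Dix73}, and one can twist $\tau$ by this
group. Second, one can apply an endomorphism of $\cA$. Whether every
endomorphism is an automorphism is the first problem of Dixmier
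\cite{Dix68} for $\cA=W$, and the plane Jacobian problem for $\cA=P$.
Our terminology absorbs both operations.

\begin{defis}
Given a realization $\tau$, let $B(\tau)\subset\cA$ be the unital
associative subalgebra and $K(\tau)\subset\cD$ be the (skew) subfield
generated by $\tau$ over $\kk$. The \emph{degree} of $\tau$ is the
dimension of $\cD$ as a left vector space over $K(\tau)$.

Two realizations $\tau,\tau'$ are called \emph{equivalent} if
$\alpha(B(\tau))=B(\tau')$ for some $\alpha\in\Aut(\cA)$.
A realization $\tau$ is called \emph{standard} if
$B(\tau)=\psi(B(\tau_0))$ for a classical realization $\tau_0$ and an
endomorphism $\psi$ of $\cA$. Otherwise it is called \emph{exotic}.
\end{defis}

All the realizations that we know from the literature are standard.
If there were no others, then the description of realizations would
reduce to the problem of Dixmier, resp.\ to the Jacobian problem.
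Our main result says that there is no such reduction; see Propositions
\ref{prop:galois}, \ref{prop:moduli}, \ref{prop:prim} and
Corollary~\ref{cor:exotic}.

\begin{thm}\label{thm:1}
Let $\cA=W$ or $\cA=P$. For every $m\ge2$ and every $\chi\in\kk$ there
is a polynomial family of realizations $\tau_c$ in $\cA$, where
$c\in\kk^{m-1}$, such that $\cas(\tau_c)=\chi$ and the following hold.
\begin{enumerate}
\item[$(a)$] Each $\tau_c$ has degree $m$.
\item[$(b)$] Each $\tau_c$ is equivalent to $\tau_{c'}$ for at most
$m+1$ values of $c'$.
\item[$(c)$] An endomorphism of $\cA$ whose image contains $\tau_c$
is an automorphism.
\item[$(d)$] Each $\tau_c$ is exotic.
\end{enumerate}
\end{thm}

The triples $\tau_c$ are explicit. In the Weyl algebra they consist of
differential operators of orders $m$, $m+1$ and $m+2$; the simplest one
is written out in Example~\ref{exa:2}.

For $\cA=P$ the Casimir element of any realization $\tau$ is a constant
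$\lambda^2$. If $\lambda\ne0$, then $\tau$ defines an \'etale
\emph{moment map}
\[\mu_\tau\colon\AA^2\to Q_\lambda=\{H^2+4EF=\lambda^2\}\subset\AA^3,\]
whose degree is the degree of $\tau$. The next theorem shows that in
this setting there are no exotic realizations of degree one, see
Proposition~\ref{prop:bir}.

\begin{thm}\label{thm:2}
A realization in $P$ with nonzero Casimir element has degree one if and
only if it is equivalent to a first order realization \eqref{eq:first}.
\end{thm}

The moment maps of the standard realizations, and of those in
Theorem~\ref{thm:1}, omit a curve of the quadric. This is not a general
rule, see Proposition~\ref{prop:point}.

\begin{thm}\label{thm:3}
For every $\lambda\neq0$ and every odd $n\ge3$ there is an exotic
realization in $P$ of degree $2n$ whose moment map is an \'etale
morphism of $\AA^2$ onto the complement of one point in $Q_\lambda$.
\end{thm}

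We do not obtain a list of all realizations up to equivalence. Such a
list would decide the problem of Dixmier, resp.\ the Jacobian problem,
see Remark~\ref{rem:dix}. Our results do not depend on the answers to
these two problems.

Let us indicate the closest earlier constructions, all of them
commutative. The smooth affine quadric contains many non-equivalent
affine lines, see \cite{BvS19}. \'Etale morphisms from $\AA^2$ to
surfaces with a multiple fiber of an $\AA^1$-fibration were studied by
Miyanishi \cite{Miy05}. For $\cA=P$, Theorem~\ref{thm:1} combines these
two phenomena, see Remark~\ref{rem:geom}. Polynomial identities of the
kind used for Theorem~\ref{thm:3} go back to Davenport and Stothers,
see \cite{Sto81}. Dubouloz and Palka \cite{DP18} used Belyi polynomials
to construct non-proper \'etale endomorphisms of pseudo-planes.

The paper is organized as follows. In Section~\ref{sec:2} we collect
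some known facts and prove a regularity criterion for realizations.
Section~\ref{sec:3} deals with Theorem~\ref{thm:1}, and
Section~\ref{sec:4} with Theorems~\ref{thm:2} and~\ref{thm:3}.

\section{Preliminaries}\label{sec:2}
\subsection{Canonical pairs and a regularity criterion}
A pair $(a,b)$ in $\cD$ is called \emph{canonical} if $\{a,b\}=1$.
For such a pair and $\lambda\in\kk$ we let
\[\tau_\lambda(a,b)=\bigl(b,\ 2ab-\lambda,\ a(\lambda-ab)\bigr).\]
For instance, \eqref{eq:first} is $\tau_\lambda(x,-y)$.

\begin{lem}\label{lem:triple}
The triple $\tau_\lambda(a,b)$ satisfies \eqref{eq:sl2} and generates
the same (skew) subfield of $\cD$ as $a$ and $b$ do. Its Casimir element
equals $\lambda^2-2\lambda$ if $\cA=W$, and $\lambda^2$ if $\cA=P$.
\end{lem}

\begin{proof}
Let $N=ab$. We have $\{N,b\}=b$ and $\{N,a\}=-a$, which gives the first
two relations. Furthermore,
\[\{e,f\}=\{b,a\}(\lambda-N)-a\{b,N\}=2N-\lambda=h.\]
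The claim on subfields follows from $2a=(h+\lambda)e^{-1}$.
If $\cA=W$, then $ef=(N-1)(\lambda-N)$ and $fe=(\lambda-N-1)N$.
If $\cA=P$, then $ef=fe=N(\lambda-N)$. This yields the stated values of
the Casimir element.
\end{proof}

We are going to use canonical pairs which have a pole along $x=0$.

\begin{nota}\label{nota:R}
Let $\cL=\cA[x^{-1}]$ and $\vt=xy$. Then
\[\cL=\bigoplus_{j\ge0}\kk[x,x^{-1}]\,y^j
=\bigoplus_{i\in\ZZ}x^i\,\kk[\vt],\qquad \{\vt,x^i\}=ix^i.\]
The degree in $y$ is additive, so the units of $\cL$ are the monomials
$tx^i$ with $t\in\kk^*$. The elements $u\in\cA$ with $\{u,x\}=0$ are the
polynomials in $x$.

The second decomposition of $\cL$ is a grading, both for the product and
for the bracket. We let
\[R_i=\bigoplus_{j\ge i}x^j\,\kk[\vt].\]
Thus $R_iR_j\subset R_{i+j}$, $R_0\subset\cA$ and $R_1\subset x\cA$.
For $\nu\in\kk$ we denote by $\theta_\nu$ the automorphism
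$(x,y)\mapsto(x,y+\nu x^{-1})$ of $\cL$. It sends $\vt$ to $\vt+\nu$ and
preserves the grading.
\end{nota}

\begin{lem}\label{lem:reg}
Let $(a,b)$ be a canonical pair in $\cL$ with
$a\in\kappa x^{-1}+R_0$ for some $\kappa\in\kk^*$, and $b\in R_1$.
Then $ab\in\vt+\lambda+R_1$ for some $\lambda\in\kk$, and
$\tau_\lambda(a,b)$ is a realization in $\cA$. The pair
$(\theta_\nu(a),\theta_\nu(b))$ satisfies the same assumptions, and its
constant is $\lambda+\nu$.
\end{lem}

\begin{proof}
We have $ab\in R_0$. Let $N_0(\vt)$ be the component of $ab$ of degree
zero. The component of degree $-1$ of the relation $\{ab,a\}=-a$ reads
$\{N_0(\vt),x^{-1}\}=-x^{-1}$. This means that
$N_0(\vt)-N_0(\vt-1)=1$ if $\cA=W$, and $N_0'(\vt)=1$ if $\cA=P$.
In both cases $N_0=\vt+\lambda$ for some $\lambda\in\kk$.

The elements $b$ and $2ab-\lambda$ lie in $R_0\subset\cA$.
Moreover, $ab-\lambda\in\vt+R_1\subset x\cA$ and $ax\in R_0\subset\cA$.
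Hence $a(\lambda-ab)\in ax\cA\subset\cA$. The last assertion is
immediate.
\end{proof}

The next lemma produces such pairs.

\begin{lem}\label{lem:faber}
Let $m\ge1$, and let $a_0,s_0\in\kk[x,x^{-1}]$ have poles at $x=0$ of
order exactly $1$ and at most $m$, respectively.
Then there is a unique polynomial $\Phi$ such that
$s_0-\Phi(a_0)\in x\kk[x]$, and $\deg\Phi\le m$.
If $(a,s)$ is a canonical pair with
\[a\in a_0+R_m\quad\text{and}\quad s\in s_0+R_1,\]
then the pair $(a,\,s-\Phi(a))$ satisfies the assumptions of
Lemma~\ref{lem:reg}.
\end{lem}

\begin{proof}
Since $a_0^j$ has a pole of order $j$, the powers $a_0^j$, $j\ge0$, form
a basis of $\kk[x,x^{-1}]/x\kk[x]$. This gives the first assertion.
For $1\le j\le m$ we have
\[a^j-a_0^j=\sum_{i=0}^{j-1}a^i(a-a_0)a_0^{j-1-i}
\in R_{m-j+1}\subset R_1.\]
Therefore $s-\Phi(a)\in s_0-\Phi(a_0)+R_1=R_1$. Finally,
$\{a,s-\Phi(a)\}=\{a,s\}=1$.
\end{proof}

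\subsection{Endomorphisms and Galois theory}
We need the following three known results.

\begin{thm}[{\cite{Kel39} for $P$, \cite{LT19} for $W$}]\label{thm:bir}
An endomorphism of $\cA$ whose image generates $\cD$ as a (skew) field
is an automorphism.
\end{thm}

\begin{rem}\label{rem:dix}
Let $\tau_0$ be a first order realization and $\psi$ be an endomorphism
of $\cA$. By Theorem~\ref{thm:bir}, the realization $\psi(\tau_0)$ has
degree one if and only if $\psi$ is an automorphism.
\end{rem}

Over a field $\FF$ of characteristic $p>0$ the Weyl algebra $W_\FF$ is a
domain, and is finite over its center $\FF[x^p,y^p]$.

\begin{thm}[{\cite{Tsu05}, \cite{BK07}}]\label{thm:modp}
Let an endomorphism $\psi$ of $W$ be defined over a finitely generated
subring $\Lambda\subset\kk$ which is smooth over $\ZZ$. Let
$\Lambda\to\FF$ be a homomorphism to a field of sufficiently large
characteristic $p$. Then the induced endomorphism of $W_\FF$ maps
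$\FF[x^p,y^p]$ into itself, and its restriction to this polynomial ring
has a nonzero constant Jacobian.
\end{thm}

\begin{thm}[{Cartan, Jacobson; see \cite[Section~3.3]{Coh95}}]
\label{thm:CJ}
Let $\Gamma$ be a finite group of automorphisms of a (skew) field $D$
such that no $\sigma\in\Gamma\setminus\{1\}$ is inner. Then $\Gamma$ is
the group of all automorphisms of $D$ which fix $D^\Gamma$ pointwise.
Every (skew) field between $D^\Gamma$ and $D$ is the fixed field of a
subgroup of $\Gamma$.
\end{thm}

We also use an elementary lemma. It is a form of the cyclic case of the
well known theorem on Galois Keller maps, cf.\ \cite{Cam73}.

\begin{lem}\label{lem:kummer}
Let $\FF$ be an algebraically closed field, and let $U,V\in\FF[X,Y]$
have a nonzero constant Jacobian. If $X^d\in\FF(U,V)$ for some $d\ge1$,
then $X\in\FF(U,V)$.
\end{lem}

\begin{proof}
Write $X^d=\kappa\prod g_i^{n_i}$, where $\kappa\in\FF^*$, $n_i\in\ZZ$,
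and the $g_i$ are pairwise non-associate irreducible elements of
$\FF[U,V]$. The morphism $(U,V)$ is \'etale. Hence the $g_i$, viewed in
$\FF[X,Y]$, are nonconstant, square free and pairwise without common
factors. Comparing multiplicities we see that $d\,|\,n_i$ for all $i$.
So $X$ is a constant multiple of $\prod g_i^{n_i/d}$.
\end{proof}

\section{Realizations of arbitrary degree}\label{sec:3}
The aim of this section is to establish Theorem~\ref{thm:1}.
We treat $W$ and $P$ simultaneously.

\subsection{The construction}
\begin{nota}\label{nota:main}
Fix $m\ge2$. For $c_1,\dots,c_m\in\kk$ we let
\[\varphi=x^{-1}+c_1x+\dots+c_mx^m,\qquad
a=\varphi-\tfrac1m\,x^{m}\vt,\qquad s=x^{-m}.\]
Then $\{a,s\}=-\frac1m x^m\{\vt,x^{-m}\}=1$. We apply
Lemma~\ref{lem:faber} with $a_0=\varphi$ and $s_0=s$, and we let
$b=s-\Phi(a)$. By Lemma~\ref{lem:reg}, $\tau_\lambda(a,b)$ is a
realization in $\cA$ for a certain $\lambda\in\kk$.

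The constant $\lambda$ and the coefficients of $\Phi$ are polynomials in
the $c_i$. A change of $c_m$ modifies $\varphi,\dots,\varphi^m$ by
elements of $x\kk[x]$, so $\Phi$ does not depend on $c_m$.
Applying $\theta_\nu$ to $(a,b)$ amounts to replacing $c_m$ by
$c_m-\nu/m$. Thus, by Lemma~\ref{lem:reg},
\[\lambda=\lambda_0(c_1,\dots,c_{m-1})-mc_m\]
for some polynomial $\lambda_0$.

Given $\chi\in\kk$, fix $\lambda$ such that the Casimir element in
Lemma~\ref{lem:triple} equals $\chi$. For
$c=(c_1,\dots,c_{m-1})\in\kk^{m-1}$ we find $c_m$ from the last formula
and set
\[\tau_c=\tau_\lambda(a,b).\]
The (skew) field $K(\tau_c)$ is generated by $a$ and $b$, hence also by
$a$ and $x^m$.
\end{nota}

\begin{exa}\label{exa:2}
Let $\cA=W$, $m=2$ and $c_1=c_2=0$. Then $a=x^{-1}-\frac12x^3y$,
$\Phi(a)=a^2$ and $\lambda=-\frac12$. We obtain
\begin{align*}
e&=x^2y-\tfrac12x-\tfrac14\,(x^6y^2+3x^5y),\\
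h&=2xy-\tfrac12+\tfrac12\,(x^3-6x^4y-3x^5y^2)
+\tfrac14\,(x^9y^3+9x^8y^2+15x^7y),\\
f&=-\tfrac12\,\bigl(x^{-1}-\tfrac12x^3y\bigr)\bigl(h+\tfrac12\bigr).
\end{align*}
Here $f\in W$ because $h+\frac12\in xW$.
\end{exa}

\subsection{The Galois group and the moduli}
For $\zeta\in\kk$ with $\zeta^m=1$ we define an automorphism
$\sigma_\zeta$ of $\cL$, and so of $\cD$, by
\begin{equation}\label{eq:sigma}
\sigma_\zeta(x)=\zeta x,\qquad
\sigma_\zeta(y)=\zeta^{-1}(y+r_\zeta),\qquad
r_\zeta=m\,x^{-m-1}\bigl(\varphi(\zeta x)-\varphi(x)\bigr).
\end{equation}
Then $\sigma_\zeta(\vt)=\vt+xr_\zeta$, whence $\sigma_\zeta(a)=a$.
Since $\cL$ is generated by $x^{\pm1}$ and $a$, the $\sigma_\zeta$ form
a cyclic group $\Gamma_c$ of order $m$. Note that for $\zeta\ne1$ the
Laurent polynomial $r_\zeta$ has a pole of order exactly $m+2$.

\begin{prop}\label{prop:galois}
For $d\,|\,m$ let $K_d\subset\cD$ be the (skew) subfield generated over
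$\kk$ by $a$ and $x^d$, so that $K_m=K(\tau_c)$.
\begin{enumerate}
\item[$(1)$] We have $\cD=\bigoplus_{i=0}^{d-1}K_d\,x^i$, and $K_d$ is
the fixed field of the subgroup of order $d$ of $\Gamma_c$.
In particular, $\tau_c$ has degree $m$.
\item[$(2)$] The $K_d$ are the only (skew) fields between $K(\tau_c)$
and $\cD$, and $\Gamma_c$ is the group of all automorphisms of $\cD$
which fix $K(\tau_c)$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
If $\cA=W$, then $xax^{-1}=a+\frac1mx^m$. So in both cases
$xK_dx^{-1}=K_d$. Therefore $\sum_{i<d}K_dx^i$ is a subring of $\cD$.
It is finite dimensional over $K_d$, hence it is a (skew) field.
It contains $x$ and $a$, so it coincides with $\cD$.

Let $\zeta$ have order $d$. Then $\sigma_\zeta$ acts on $K_dx^i$ as
multiplication by $\zeta^i$. So the sum is direct and $K_d$ is the fixed
field of $\sigma_\zeta$. This proves (1).

Suppose that $\sigma\in\Gamma_c$ is the conjugation by $u\in\cD^*$.
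If $\cA=P$, then $\sigma=1$. If $\cA=W$, then $u^m$ lies in the center
$\kk$ of $\cD$. As $\kk$ is algebraically closed, $u\in\kk$, and again
$\sigma=1$. Now (2) follows from Theorem~\ref{thm:CJ}.
\end{proof}

\begin{lem}\label{lem:L}
The subalgebra of $\cD$ generated by the $\sigma(\cA)$,
$\sigma\in\Gamma_c$, equals $\cL$.
\end{lem}

\begin{proof}
This subalgebra lies in $\cL$. By \eqref{eq:sigma}, it contains $\cA$
and all the $r_\zeta$. For $\zeta\neq1$ we have
$x^{m+1}r_\zeta\in\kk^*x^{-1}+\kk[x]$. So it contains $x^{-1}$.
\end{proof}

\begin{prop}\label{prop:moduli}
Suppose that $\alpha(K(\tau_c))=K(\tau_{c'})$ for some
$\alpha\in\Aut(\cA)$; this holds if $\tau_c$ and $\tau_{c'}$ are
equivalent. Then there is $t\in\kk$ such that
\[t^{m+1}=1\quad\text{and}\quad c_i'=t^{i+1}c_i,\qquad i=1,\dots,m-1.\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:galois}(2), we have
$\alpha\Gamma_c\alpha^{-1}=\Gamma_{c'}$. Due to Lemma~\ref{lem:L},
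$\alpha(\cL)=\cL$. Hence $\alpha$ induces an automorphism of the group
of units of $\cL$. Since $\alpha(x)\in\cA$, we get $\alpha(x)=tx$ for
some $t\in\kk^*$. Then $\{\alpha(y)-t^{-1}y,\,x\}=0$, and so
$\alpha(y)=t^{-1}y+g$ with $g\in\kk[x]$.

Let $\tilde\varphi$ and $\tilde a$ be the elements of
Notation~\ref{nota:main} associated with $c'$. The Laurent polynomial
\[\alpha(a)-t^m\tilde a=\varphi(tx)-t^m\tilde\varphi(x)
-\tfrac1m\,t^{m+1}x^{m+1}g\]
belongs to $K(\tau_{c'})$. So it is fixed by $\Gamma_{c'}$, that is, it
lies in $\kk[x^m,x^{-m}]$. The vanishing of the coefficient of $x^{-1}$
gives $t^{m+1}=1$. The vanishing of the coefficient of $x^i$, where
$1\le i\le m-1$, gives $t^ic_i=t^mc_i'$.
\end{proof}

\subsection{The realizations $\tau_c$ are exotic}
\begin{prop}\label{prop:prim}
Let $\psi$ be an endomorphism of $\cA$ such that
$B(\tau_c)\subset\psi(\cA)$. Then $\psi$ is an automorphism.
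\end{prop}

\begin{proof}
By Proposition~\ref{prop:galois}(2), the (skew) field of fractions of
$\psi(\cA)$ equals $K_d$ for some $d\,|\,m$. In view of
Theorem~\ref{thm:bir}, it suffices to show that $d=1$.
Suppose that $d>1$, and let $\zeta$ be a root of unity of order $d$.
Then
\begin{equation}\label{eq:data}
\sigma_\zeta\circ\psi=\psi\qquad\text{and}\qquad
\psi(w_1)\,x^d=\psi(w_2)
\end{equation}
for some nonzero $w_1,w_2\in\cA$.

Let first $\cA=P$. Lemma~\ref{lem:kummer} applied to $U=\psi(x)$ and
$V=\psi(y)$ gives $x\in K_d$. This is impossible, since
$\sigma_\zeta(x)\neq x$.

Let now $\cA=W$. Choose a finitely generated subring
$\Lambda\subset\kk$ over which $\psi$, $\sigma_\zeta$, $w_1$ and $w_2$
are defined. After a localization, $\Lambda$ is smooth over $\ZZ$, and
both $\zeta-1$ and some coefficient of $\psi(w_1)$ are units of
$\Lambda$. Take a homomorphism from $\Lambda$ to an algebraically closed
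field $\FF$ of large characteristic $p$. We keep the same notation for
the reductions. The relations \eqref{eq:data} hold in $W_\FF[x^{-1}]$,
and still $\psi(w_1)\neq0$ and $\zeta\ne1$.

Let $X=x^p$, $Y=y^p$, $U=\psi(X)$ and $V=\psi(Y)$.
By Theorem~\ref{thm:modp}, $U$ and $V$ lie in $\FF[X,Y]$ and have a
nonzero constant Jacobian. In particular, $\psi$ is injective on the
center of $W_\FF$. Since every nonzero ideal of $W_\FF$ meets the center
nontrivially, $\psi$ is injective. So the skew field of fractions $K'$
of $\psi(W_\FF)$ has center $\FF(U,V)$.

By \eqref{eq:data}, $K'$ contains the central element $X^d=(x^d)^p$.
Thus $X^d\in\FF(U,V)$, and Lemma~\ref{lem:kummer} yields
$X\in\FF(U,V)$. Using \eqref{eq:data} again we obtain
$X=\sigma_\zeta(X)=\zeta^pX$. Hence $\zeta=1$ in $\FF$,
a contradiction.
\end{proof}

We call $u\in\cA$ \emph{locally finite} if $\{u,\cdot\}$ is a locally
finite derivation of $\cA$.

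\begin{prop}\label{prop:lf}
Every locally finite element of $\cA$ which lies in $B(\tau_c)$ is a
constant.
\end{prop}

\begin{proof}
Let $u$ be such an element, and let $\delta=\{u,\cdot\}$.
Since $\Gamma_c$ fixes $u$, the derivation $\delta$ is locally finite on
each $\sigma(\cA)$, $\sigma\in\Gamma_c$. By Lemma~\ref{lem:L} and the
Leibniz rule, it is locally finite on $\cL$.

The generalized eigenspaces of $\delta$ form a grading of the domain
$\cL$ by the torsion free group $(\kk,+)$. So the unit $x$ is
homogeneous. The nilpotent part of $\delta$ is a locally nilpotent
derivation of a domain of characteristic zero, so it annihilates the
units. It follows that $\delta(x)=\nu x$ for some $\nu\in\kk$.
Therefore $u=\nu\vt+g$ with $g\in\kk[x]$.

For $\zeta\ne1$ we have
\[0=\sigma_\zeta(u)-u=\nu xr_\zeta+g(\zeta x)-g(x).\]
Since $xr_\zeta$ has a pole, $\nu=0$ and $u\in\kk[x]$.
On the other hand, $B(\tau_c)\subset\bigoplus_{j\ge0}\kk[s]a^j$, and
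$a^j$ has degree $j$ in $y$. Hence $u\in\kk[x]\cap\kk[x^{-m}]=\kk$.
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:1}.

\begin{cor}\label{cor:exotic}
The realizations $\tau_c$ are exotic.
\end{cor}

\begin{proof}
Suppose that $B(\tau_c)=\psi(B(\tau_0))$, where $\tau_0$ is classical.
By Proposition~\ref{prop:prim}, $\psi$ is an automorphism.
Now $B(\tau_0)$ contains the nonconstant locally finite element $y^2$.
This contradicts Proposition~\ref{prop:lf}.
\end{proof}

\section{Realizations in the Poisson algebra}\label{sec:4}
From now on $\cA=P$. Theorems~\ref{thm:2} and~\ref{thm:3} are contained
in Propositions~\ref{prop:bir} and~\ref{prop:point}, respectively.

\subsection{The moment map}
Let $\tau=(e,h,f)$ be a realization. Since $\{e,f\}\ne0$, the
polynomials $e$ and $f$ are algebraically independent. The Casimir
element has zero bracket with both of them, so it is a constant
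$\lambda^2$. Assume that $\lambda\ne0$.

The quadric $Q_\lambda$ is isomorphic to the complement of the diagonal
in $\PP^1\times\PP^1$, and $\Pic(Q_\lambda)\simeq\ZZ$. It carries the
nowhere vanishing $2$-form $\omega=dE\wedge dF/H$. The moment map
$\mu_\tau=(e,h,f)$ satisfies $\mu_\tau^*\omega=dy\wedge dx$.
Hence it is \'etale, and it identifies $\Spec B(\tau)$ with $Q_\lambda$.

Consider the line $\ell=\{E=0,\ H=\lambda\}\subset Q_\lambda$.
The formula for $\tau_\lambda(a,b)$, with $a$ and $b$ regarded as
independent variables, defines an isomorphism
\begin{equation}\label{eq:chart}
\Spec\kk[a,b]\simeq Q_\lambda\setminus\ell,\qquad\text{where}\quad
b=E,\quad a=\frac{H+\lambda}{2E}=\frac{2F}{\lambda-H}.
\end{equation}

\begin{rem}\label{rem:geom}
In Notation~\ref{nota:main}, the function $s=b+\Phi(a)$ defines an
$\AA^1$-fibration $Q_\lambda\to\PP^1$ whose fiber over $\infty$ is
$m\ell$. The equation $x^{-m}=s$ defines an \'etale cyclic cover of
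$Q_\lambda\setminus\{s=0\}$. The moment map of $\tau_c$ is the
restriction of this cover to an open subset isomorphic to $\AA^2$.
In particular, it omits the curve $\{s=0\}$.
\end{rem}

\subsection{Realizations of degree one}
The following lemma is a well known property of boundary divisors, cf.\
\cite{Giz71} and \cite[Section~2]{FKZ07}. We include the short argument.

\begin{lem}\label{lem:branch}
Let $X$ be a smooth completion of $Q_\lambda$ by a simple normal
crossing divisor $D$, and let $D_0$ be a component of $D$. Suppose that
all the other components have self-intersection $\le-2$. Then $D-D_0$
has at most two connected components.
\end{lem}

\begin{proof}
Choose sequences of blowups $X'\to X$ and $X'\to\PP^1\times\PP^1$ which
are isomorphisms over $Q_\lambda$. Let $D'$ be the boundary of $X'$ and
$D_0'$ be the proper transform of $D_0$. Each connected component $T$ of
$D-D_0$ gives rise to a connected component $T'$ of $D'-D_0'$.

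Suppose that there are three such components. At each step of the
contraction $X'\to\PP^1\times\PP^1$ the contracted curve meets at most
two other boundary curves, and in the end just one boundary curve
remains. Hence some $T'$ is entirely contracted, to a smooth point,
while $D_0'$ is still present. Since $T$ is obtained from $T'$ by
blowing down, $T$ is also contractible to a smooth point.
So it contains a $(-1)$-curve, contrary to the assumption.
\end{proof}

\begin{prop}\label{prop:bir}
Let $\cas(\tau)=\lambda^2\ne0$. Then $\tau$ has degree one if and only
if it is equivalent to a first order realization.
\end{prop}

\begin{proof}
The ``if'' part follows from Lemma~\ref{lem:triple}. Let $\tau$ have
degree one. By Zariski's Main Theorem, $\mu_\tau$ is an open embedding,
and we view $\AA^2$ as a subset of $Q=Q_\lambda$. Its complement has
pure dimension one. Since $P$ is factorial and $P^*=\kk^*$, the
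components of this complement form a basis of $\Pic(Q)\simeq\ZZ$.
Thus $Z=Q\setminus\AA^2$ is an irreducible curve. Let $v$ be the
corresponding valuation of $\kk(x,y)$. The form $\omega=dy\wedge dx$ has
order zero along $Z$.

\smallskip
\noindent{\bf Claim.} \emph{There is a coordinate $b$ of $P$ with
$v(b)\ge0$.}
\smallskip

Suppose the contrary. Choose a pair of coordinates $(u_1,u_2)$ for which
the positive integer $-v(u_1)-v(u_2)$ is minimal. Write
$v(u_1)/v(u_2)=n_1/n_2$ with coprime $n_1,n_2\ge1$.
Embed $\AA^2$ in the weighted projective plane $\PP(n_1,n_2,1)$ via
$(u_1:u_2:1)$. Let $X_0$ be the minimal resolution of this toric
surface, and let $D_0\subset X_0$ be the proper transform of the curve
at infinity.

The vector $(v(u_1),v(u_2))$ lies on the ray of $D_0$. So the center of
$v$ on $X_0$ is either $D_0$ or a point $q$ in the open torus orbit of
$D_0$. The first case is excluded, because $\omega$ has a pole of order
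$n_1+n_2+1$ along $D_0$. Let $\kappa\in\kk^*$ be the value of
$u_1^{n_2}/u_2^{n_1}$ at $q$. If $n_2=1$, then
$v(u_1-\kappa u_2^{n_1})>v(u_1)$, which contradicts the minimality.
By symmetry, $n_1,n_2\ge2$. Hence $\PP(n_1,n_2,1)$ has two singular
points, and $D_0$ meets two disjoint nonempty chains of curves with
self-intersections $\le-2$.

Let us blow up the successive centers of $v$, starting with $q$, until
the center becomes a curve $\bar Z$ on a surface $X$. On the first
exceptional curve $\omega$ has a pole of order $n_1+n_2$. So at least
two blowups are needed. Let $D$ be the union of the components of
$X\setminus\AA^2$ other than $\bar Z$; we still write $D_0$ for the
proper transform of $D_0$. All the components of $D$, except possibly
for $D_0$, have self-intersection $\le-2$.

The surfaces $X\setminus D$ and $Q$ have the same prime divisors, hence
the same regular functions. The resulting birational morphism
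$X\setminus D\to Q$ contracts no curve. So it is an open embedding with
a finite complement $\Sigma$. One connected component of $D$ corresponds
to the (connected) boundary of $Q$, and the others are contracted to the
points of $\Sigma$. The former is not negative definite, because $Q$ is
affine. So it is not exceptional over $X_0$, and therefore it contains
$D_0$. Any other component would contain a $(-1)$-curve, because $Q$ is
smooth. It follows that $\Sigma=\emptyset$ and $D$ is connected.

Thus $X$ is a completion of $Q$, and $D-D_0$ has at least three
connected components: the two chains, and at least one component over
$q$. This contradicts Lemma~\ref{lem:branch} and proves the Claim.

\smallskip
The function $b$ is regular on $Q$. Its fibers in $\AA^2$ are affine
lines. They are closed in $Q$, since $Q$ contains no complete curve.
Hence $b$ is constant on $Z$, and we may assume that $b|_Z=0$.
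Then the fiber $\{b=0\}\subset Q$ is reducible. If $(u,b)$ is a pair of
coordinates, then for $N\gg0$ the derivation $b^N\partial/\partial u$
preserves $\mathcal O(Q)$. It is locally nilpotent, with kernel
$\kk[b]$.

The group $\Aut(Q)$ acts transitively on the kernels of the nonzero
locally nilpotent derivations of $\mathcal O(Q)$, see \cite{ML90} and
\cite{Dai03}. One such kernel is $\kk[E]$. The only reducible fiber of
$E$ consists of the lines $\{E=0,\ H=\pm\lambda\}$, and these are
interchanged by $H\mapsto-H$. So an automorphism of $Q$ sends $Z$ to
$\ell$. By \eqref{eq:chart}, there are $a',b'\in P$ with
\[P=\kk[a',b']\quad\text{and}\quad
B(\tau)=\kk\bigl[b',\ a'b',\ a'(\lambda-a'b')\bigr].\]
Let $j=\{a',b'\}\in\kk^*$. Then $(a'/j,b')$ is a canonical pair which
generates $P$, and $B(\tau)=B(\tau_{\lambda/j}(a'/j,b'))$.
Thus $\tau$ is equivalent to $\tau_{\lambda/j}(x,-y)$.
\end{proof}

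\subsection{Moment maps which omit one point}
Fix an odd integer $n\ge3$. Let $g\in\kk[t]$ be the polynomial part of
the Laurent series
\[(t^2-1)^{n/2}=t^n(1-t^{-2})^{n/2}\in\kk((t^{-1})).\]
For example, $g=t^3-\frac32t$ for $n=3$.

\begin{lem}\label{lem:g}
The polynomial $g^2-(t^2-1)^n$ has degree $n-1$, and
\begin{equation}\label{eq:abel}
2(t^2-1)g'-2nt\,g=\gamma\quad\text{for some}\quad\gamma\in\kk^*.
\end{equation}
\end{lem}

\begin{proof}
Write $g=(t^2-1)^{n/2}+\rho$. Then $\rho=\rho_1t^{-1}+O(t^{-3})$, where
$\rho_1=\pm\binom{n/2}{(n+1)/2}\ne0$. So the leading term of
$g^2-(t^2-1)^n$ is $2\rho_1t^{n-1}$. The operator
$2(t^2-1)\frac{d}{dt}-2nt$ annihilates $(t^2-1)^{n/2}$ and sends $\rho$
to $-2(n+1)\rho_1+O(t^{-2})$. Since the left-hand side of
\eqref{eq:abel} is a polynomial, it equals $-2(n+1)\rho_1$.
\end{proof}

\begin{prop}\label{prop:point}
For every $\lambda\in\kk^*$ there is a realization $\tau$ in $P$ of
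degree $2n$ with $\cas(\tau)=\lambda^2$ such that
$Q_\lambda\setminus\mu_\tau(\AA^2)$ is a single point.
This realization is exotic.
\end{prop}

\begin{proof}
For $\nu\in\kk$ we let
\[t=1+x+\gamma^{-1}x^{n+2}(\vt+\nu),\qquad
a=x^{-2}(t^2-1),\qquad s=x^{-n}g(t).\]
Then $\{t,x\}=\gamma^{-1}x^{n+3}$, and \eqref{eq:abel} gives
\[\{a,s\}=x^{-n-3}\bigl(2(t^2-1)g'(t)-2nt\,g(t)\bigr)\{t,x\}=1.\]
Since $t\in1+x+R_{n+2}$, we have
\[a\in2x^{-1}+1+R_n\quad\text{and}\quad s\in x^{-n}g(1+x)+R_2.\]
So Lemma~\ref{lem:faber} applies with $m=n$, and $\Phi$ does not depend
on $\nu$. Let $b=s-\Phi(a)$. By Lemma~\ref{lem:reg}, we can choose $\nu$
so that $ab\in\vt+\lambda+R_1$. Then $\tau=\tau_\lambda(a,b)$ is a
realization in $P$.

On the line $\{x=0\}$ we have $e=0$ and $h=\lambda$. Thus $\mu_\tau$
maps this line to $\ell$. Being \'etale, it does not contract the line,
so it maps it onto $\ell$.

We use the coordinates $(x,t)$ on $\{x\ne0\}\subset\AA^2$, and the
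coordinates $(a,s)$ on $Q_\lambda\setminus\ell$, see \eqref{eq:chart}.
In these coordinates
\[\mu_\tau(x,t)=\bigl(x^{-2}(t^2-1),\ x^{-n}g(t)\bigr),\qquad
(x,t)\in\kk^*\times\kk.\]
By \eqref{eq:abel}, $t^2-1$ and $g$ have no common root. So the point
$(0,0)$ is omitted.

Let $(a_1,s_1)\ne(0,0)$. Since $n$ is odd, the projection
$(x,t)\mapsto t$ maps the fiber of $\mu_\tau$ over $(a_1,s_1)$ onto the
set of roots of
\[s_1^2\,(t^2-1)^n-a_1^n\,g(t)^2,\]
and this map is bijective if $a_1s_1\ne0$. If $s_1^2\ne a_1^n$, then the
last polynomial has degree $2n$. Otherwise, by Lemma~\ref{lem:g}, it has
degree $n-1\ge2$. Hence the fiber is never empty. For a general point
$(a_1,s_1)$ the roots are simple, so $\tau$ has degree $2n$.

Finally, suppose that $B(\tau)=\psi(B(\tau_0))$ for a classical
$\tau_0$. Then $\Spec B(\tau_0)\simeq Q_\lambda$ is smooth, and so
$\tau_0$ is a first order realization with a nonzero Casimir element.
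The map $\mu_\tau$ factors through $\mu_{\tau_0}$ followed by an
isomorphism. By \eqref{eq:chart}, it omits a curve, a contradiction.
\end{proof}

The realizations of Section~\ref{sec:3} are given by the same formulas
in $W$ and in $P$, whereas the proof of Proposition~\ref{prop:point}
uses commutativity. This leads to the following question.

\medskip
\noindent{\bf Question.} \emph{Let $\tau$ be a realization of $\sltwo$
in $W$. Is $K(\tau)$ always the fixed field of a finite group of
automorphisms of $\cD$?}

\end{document}
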